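# The Optimal Resolution of Lanczos and Moment Methods for Dynamical Correlation Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero-temperature spectra are often obtained from $k$ levels of a Lanczos continued fraction, or equivalently from $2k$ frequency moments. We determine the worst-case accuracy of this procedure for nearest-neighbour chains of coupling strength $J$. The result is uniform in the length and requires no gap. At $z=\omega+i\eta$ in a fixed frequency window, the error decays with exponent $(4+o(1))\sqrt{2k\ln k/J}\;\mathrm{Im}\sqrt z$. Over the whole spectrum, at fixed broadening $\eta$, the exponent is $(1+o(1))(36\,\eta^2k\ln^2k/J^2)^{1/3}$. Every positive spectrum with the correct moments attains these rates. No method using the same data can improve either constant, as we show by constructing chains with equal moments and different spectra. We also bound the additional error caused by truncating the basis in the Density Matrix Renormalization Group.

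## 1 Introduction

The Density Matrix Renormalization Group (DMRG) [1] was designed for ground states, and was soon extended to dynamical response. One of the earliest extensions [2], reviewed in Ref. [3], evaluates a continued fraction [4] in a basis that targets the ground state and the first Lanczos vectors. A related approach reconstructs the spectrum from its moments by maximum entropy [5].

In the calculations of Ref. [3], about ten pairs of coefficients already fixed the low-energy spectrum of a Heisenberg ring, while higher excitations were harder to obtain (see also Ref. [6]). The accuracy was assessed by sum rules and comparison with small systems. This leaves open how much $k$ Lanczos steps can determine in an arbitrarily long chain.

The existing estimates do not settle the question:

- Bounds from numerical linear algebra [7] and Chebyshev expansions [8] involve the many-body bandwidth. For $N$ sites they give at best a resolution of order $\sqrt{NJ\omega}/k$, which is lost as $N\to\infty$.
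- Irmejs and Santos [9] proved exponential convergence when $\mathrm{Im}\,z$ exceeds a threshold set by the recursion coefficients.
- Pinna, Lunt and von Keyserlingk [10] obtained zero-frequency rates, assuming the operator growth hypothesis and the convergence of their approximation.
- Moment-problem methods [11] give rigorous error regions once the data are known.
- Bonilla Vargas [12] recently asked whether the Krylov reconstruction converges geometrically in $L^1$ at fixed $\eta$, uniformly over a class of Hamiltonians.

Here we find the exact worst-case rate, including the leading constant in the exponent. For the class of all chains with bounded nearest-neighbour couplings, it answers the last question in the negative.

Several of our tools are known. The estimate of imaginary-time evolution goes back to Araki [13], and the counting we use is close to that of Ref. [14]. Double-commutator sum rules [15] and the reduction to Christoffel functions [16] are classical. So are the convergence theory of Stieltjes fractions [17] and the potential theory of exponential weights [18]. Pairs of graphs with nearly equal spectral moments were used for lower bounds in Ref. [19]. Our contribution is the size-independent rate for ground-state spectra and the proof that local Hamiltonians attain it.

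In Sect. 2 we describe the method and state the results. The upper bound is derived in Sect. 3 and the lower bound in Sect. 4. Sect. 5 contains applications, including truncated bases, and Sect. 6 extends the upper bound to fermions and higher dimensions.

## 2 The Method

Consider an open or closed chain of $N$ sites, each with finitely many states, and let $H=\sum_j h_j$. The term $h_j$ acts on sites $j,j+1$, and its spectrum lies in an interval of length $J$. We set $J=1$. Let $|\psi_0\rangle$ be any ground state, with energy $E_0$, and put $K=H-E_0\ge0$.

The probe is
$$A=\sum_j c_jA_j,\qquad \|A_j\|\le1,\qquad \sum_j|c_j|^2\le1,$$
where $A_j$ acts on site $j$. This covers single-site operators and momentum-resolved operators, for which $c_j=N^{-1/2}e^{iqj}$.

Let $\mu$ be the spectral measure of $K$ in the vector $|f_0\rangle=A|\psi_0\rangle$. The Green's function, the broadened spectrum and the moments are
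$$G(z)=\int\frac{d\mu(x)}{z-x},\qquad S_\eta(\omega)=-\frac1\pi\,\mathrm{Im}\,G(\omega+i\eta),\qquad M_n=\int x^n\,d\mu .$$

The Lanczos recursion produces orthogonal vectors $|f_n\rangle$ and the expansion
$$G(z)=\cfrac{M_0}{z-a_0-\cfrac{b_1^2}{z-a_1-\cdots}}\ .$$
Its first $k$ levels carry the same information as $M_0,\dots,M_{2k-1}$. We call a positive measure $\tilde\mu$ on $\mathbb R$ *admissible* if it has these $2k$ moments, and write $\tilde G$ for its Green's function. Examples are:

i) the fraction cut after $k$ levels;

ii) the same fraction closed with any terminator that preserves positivity and these moments;

iii) a maximum entropy spectrum that reproduces these moments;

iv) the spectrum computed in any DMRG basis containing $|\psi_0\rangle,|f_0\rangle,\dots,|f_{k-1}\rangle$.

Throughout, $z=\omega+i\eta$ with $\eta>0$, $\rho=|z|$, and $\kappa=\sqrt z=\kappa_1+i\kappa_2$ with $\kappa_1,\kappa_2>0$. Thus $\eta=2\kappa_1\kappa_2$. The error is governed by
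$$\Phi_k(z)=2\rho\ln(1+\rho)+4\sqrt{2k\ln k}\;\kappa_2 .$$

**Theorem 1.** *For $0<\delta\le\frac12$ there are $C,c>0$ and $k_0$, depending only on $\delta$, such that the following holds for $k\ge k_0$ and $\rho\le k^{2/5}$.*

*(a) For every chain, every probe and every admissible $\tilde\mu$,*
$$|G(z)-\tilde G(z)|\le\frac C\eta\,\min\{\rho^{-2},\,1+M_0\}\;e^{-(1-\delta)\Phi_k(z)} .$$

*(b) If $\omega\ge0$, there are two chains with identical moments $M_0=1,M_1,\dots,M_{2k-1}$ whose spectra satisfy*
$$|S^+_\eta(\omega)-S^-_\eta(\omega)|\ge\frac c\eta\,e^{-(1+\delta)\Phi_k(z)} .$$
*They have the same length, which can be arbitrarily large, four states per site and unique product ground states. They share the same momentum-resolved probe, with any prescribed $q$.*

Any method based on the moments returns the same answer for both chains in (b). It therefore errs on one of them by at least half their difference.

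For the whole spectrum, fix $\eta>0$ and $1\le p\le\infty$. Consider any rule that turns $M_0,\dots,M_{2k-1}$ into a function of $\omega$. Its worst-case error is the supremum, over all chains and probes, of the $L^p(\mathbb R)$ distance between that function and $S_\eta$. Let $\mathcal E_k$ be the infimum of this error over all rules.

**Theorem 2.** *As $k\to\infty$,*
$$\mathcal E_k=\exp\Big[-(1+o(1))\big(36\,\eta^2\,k\ln^2k\big)^{1/3}\Big].$$
*Every rule that returns the broadened spectrum of an admissible measure attains this rate.*

In the proofs, $C$ denotes constants that depend only on $\delta$. In Sects. 3 and 4, all $o(\cdot)$ terms are uniform in the system and in $\rho\le k^{2/5}$.

## 3 Convergence of the continued fraction

### 3.1 An exponential sum rule

The total weight $M_0$ can diverge with $N$, for instance at an ordering wave vector. The measure $x\,d\mu$ is nevertheless controlled, without any assumption on static correlations.

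**Lemma 1.** *For every $\beta\ge0$,*
$$\int x\,e^{\beta x}\,d\mu\le\exp\big(18\,e^{\beta/2}\big).$$

*Proof.* Put $\tau=\beta/2$ and $B=e^{\tau H}Ae^{-\tau H}=\sum_jc_jB_j$. Then $B|\psi_0\rangle=e^{\tau K}|f_0\rangle$. Since $K\ge0$, the ground-state expectation values satisfy
$$\int xe^{\beta x}d\mu=\langle B^\dagger KB\rangle\le\langle B^\dagger KB\rangle+\langle BKB^\dagger\rangle=\langle[B^\dagger,[H,B]]\rangle .\tag{1}$$

Expand $B_j$ in nested commutators of bond terms with $A_j$. Each has norm at most one, because $\|[h_i,O]\|\le\|O\|$. It vanishes unless every new bond meets the arc formed by site $j$ and the previous bonds.

For an arc of $\ell$ sites, at most $\ell$ bonds leave it unchanged, and at most two enlarge it by one site. Give a final arc of $\ell$ sites the weight $y^\ell$. The weighted number of sequences of $n$ bonds is then at most $(y\partial_y+2y)^ny$, and
$$\sum_n\frac{\tau^n}{n!}(y\partial_y+2y)^n\,y=y\,e^\tau\exp\big[2y(e^\tau-1)\big].$$
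This identity holds because both sides solve the same first-order equation in $\tau$. Grouping terms by their final arc $I$ and taking $y=4$, we obtain
$$B_j=\sum_{I\ni j}B_{j,I},\qquad\sum_I4^{|I|}\|B_{j,I}\|\le F:=4e^\tau\exp[8(e^\tau-1)] .$$

We have $\|[H,B_{j,I}]\|\le(|I|+1)\|B_{j,I}\|\le2^{|I|}\|B_{j,I}\|$. The commutator of $[H,B_{j,I}]$ with $B_{i,I'}^\dagger$ vanishes unless $\mathrm{dist}(i,j)\le|I|+|I'|-1$. Hence
$$\|[B_i^\dagger,[H,B_j]]\|\le2^{-\mathrm{dist}(i,j)}F^2 .$$
Use $|c_ic_j|\le(|c_i|^2+|c_j|^2)/2$ and $\sum_j2^{-\mathrm{dist}(i,j)}\le3$. The right side of (1) is then at most $3F^2\le\exp(18e^\tau)$. ∎

### 3.2 Reduction to polynomials

Define the Christoffel function
$$\lambda_k(z)=\min\Big\{\int|Q|^2d\mu:\ Q\text{ a polynomial},\ \deg Q<k,\ Q(z)=1\Big\}.$$
For any such $Q$, the function $(1-Q(x)^2)/(z-x)$ is a polynomial of degree below $2k$. So is $|Q(x)|^2$ for real $x$. Both have the same integral against $\mu$ as against an admissible $\tilde\mu$. This gives the classical estimate
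$$|G-\tilde G|=\Big|\int\frac{Q(x)^2}{z-x}\,d(\mu-\tilde\mu)\Big|\le\frac{2\lambda_k(z)}\eta ,\tag{2}$$
where $Q$ is the minimizer.

We need a polynomial that is small on the spectrum and large at $z$. Because the spectrum lies in $x\ge0$, the function $\cos(t\sqrt x)$ has both properties. We approximate it as follows.

**Lemma 2.** *Let $\ell\ge1$ be an integer, $\alpha>0$, $0<\gamma<1$ and $t=2(1-\gamma)\sqrt{\alpha\ell}$. There is a polynomial $P$ of degree below $\ell$ such that, for all complex $u$,*
$$|\cos(tu)-P(u^2)|\le\gamma^{-1}\exp\Big[-2\gamma^2\ell+\tfrac\alpha2(\mathrm{Re}\,u)^2+2\sqrt{\alpha\ell}\,|\mathrm{Im}\,u|\Big].$$

*Proof.* Put $y=\sqrt\alpha\,u$ and consider the Hermite generating function $g(v)=e^{2yv-v^2}$. On the circle $|v|=\sqrt\ell$,
$$\ln|g(v)|\le\Lambda:=\tfrac12(\mathrm{Re}\,y)^2+\ell+2\sqrt\ell\,|\mathrm{Im}\,y| .$$
At $v_\pm=\pm i(1-\gamma)\sqrt\ell$ we have $g(v_\pm)=e^{\pm itu}e^{(1-\gamma)^2\ell}$. By Cauchy's estimate, the Taylor terms of order at least $2\ell$ sum there to at most $\gamma^{-1}(1-\gamma)^{2\ell}e^\Lambda$ in modulus.

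Average the remaining terms over $v_\pm$ and multiply by $e^{-(1-\gamma)^2\ell}$. The odd orders cancel, leaving an even polynomial in $u$ of degree at most $2\ell-2$. The bound follows from $2\ln(1-\gamma)+2\gamma-\gamma^2\le-2\gamma^2$. ∎

### 3.3 Proof of Theorem 1(a)

Choose
$$\gamma=\delta/2,\quad\alpha=2(1-\gamma)\ln k,\quad\beta=2(1-\gamma)\ln(1+\rho),\quad m=1+\lfloor\beta\rho/2\rfloor,\quad\ell=k-m .$$
Then $m=O(k^{2/5}\ln k)$. We first estimate two integrals.

The inequality $y\le e^{y-1}$ gives $(x/\rho)^{2m-2}\le e^{\beta x-\beta\rho+2}$. Using also $x^2\le xe^x$ and Lemma 1,
$$I_1:=\int\Big|\frac xz\Big|^{2m}d\mu\le\frac{e^2}{\rho^2}\,e^{-\beta\rho+30(1+\rho)^{1-\gamma}}\le\frac C{\rho^2}\,e^{-2(1-\delta)\rho\ln(1+\rho)} .\tag{3}$$

Next, $x^{2m}\le(2m)!\,xe^x$. Also $\rho^{-2m}\le\rho^{-2}$, since $m=1$ when $\rho<1$. Thus
$$I_2:=\int\Big|\frac xz\Big|^{2m}e^{\alpha x}d\mu\le\frac{(2m)!}{\rho^2}\,e^{30k^{1-\gamma}}\le\frac{e^{o(k)}}{\rho^2}.\tag{4}$$

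Take $t$ and $P$ from Lemma 2. For $x\ge0$,
$$|P(x)|^2\le2+2\gamma^{-2}e^{-4\gamma^2\ell}e^{\alpha x}.$$
At $u=\kappa$ the error in Lemma 2 is $e^{-(2\gamma^2-o(1))k}$, because $\alpha\rho$ and $\sqrt{\alpha\ell\rho}$ are both $o(k)$.

Suppose $t\kappa_2\ge1$. Since $|\cos t\kappa|\ge\sinh t\kappa_2$, we have $|P(z)|\ge e^{t\kappa_2}/3$ for large $k$. The polynomial
$$Q(x)=(x/z)^m\,P(x)/P(z)$$
has degree below $k$ and equals one at $z$. Therefore
$$\lambda_k(z)\le18\,e^{-2t\kappa_2}\big(I_1+\gamma^{-2}e^{-4\gamma^2\ell}I_2\big).\tag{5}$$
If $t\kappa_2<1$, then (5) follows from the choice $Q=(x/z)^m$.

By (4), the second term in the bracket is at most $\rho^{-2}e^{-3\gamma^2k}$ for large $k$. It therefore obeys the same bound as $I_1$ in (3). Moreover $2t\ge4(1-\delta)\sqrt{2k\ln k}$ for large $k$.

For $\rho\le1$ we may instead take $m=0$. Then $I_1=M_0$ and $I_2\le M_0+\alpha\int xe^{\alpha x}d\mu\le(1+M_0)e^{o(k)}$, while $\rho\ln(1+\rho)$ is bounded. Altogether,
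$$\lambda_k(z)\le C\min\{\rho^{-2},1+M_0\}\,e^{-(1-\delta)\Phi_k(z)} ,\tag{6}$$
and (2) completes the proof. ∎

We also need a bound for $\rho>k^{2/5}$. Use $Q=(x/z)^m$, with the value of $m$ belonging to $\rho=k^{2/5}$. Then (3) gives
$$\lambda_k(z)\le C\rho^{-2}e^{-k^{2/5}}\qquad(\rho>k^{2/5}).\tag{7}$$

## 4 Chains with equal moments

The lower bound requires more than two measures with equal moments. Both must be spectra of local Hamiltonians, and this restricts their weight at high frequency. We show that signed measures can be realized at a cost matching the tail allowed by Lemma 1.

### 4.1 Realizing a signed measure

**Lemma 3.** *There is a constant $C_\delta$ with the following property. Put*
$$W(x)=C_\delta\exp\big[(2+\delta)\,x\ln(1+x)\big].$$
*Let $\sigma=\sum_i\sigma_i\delta_{x_i}$ be a nonzero finite sum with $x_i>0$, rational $\sigma_i$ and $\sum_i\sigma_i=0$. Then there are two chains of the type described in Theorem 1(b), with $M_0=1$, such that*
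$$\mu_+-\mu_-=\sigma/Z,\qquad0<Z\le\sum_i|\sigma_i|W(x_i).$$

*Proof.* Fix a rational $\gamma\in(0,\frac14)$ such that $s=1-3\gamma$ satisfies $2/s<2+\delta$. Each site has four states: empty $|0\rangle$, string $|1\rangle$, head $|2\rangle$ and idle $|3\rangle$.

i) *Segments.* A segment has sites $0,\dots,L$ and parameters $0<\xi\le\gamma^2/(L+1)^2$ and $0<\theta\le\gamma+s$. If $L\ge1$ we require $\theta>\gamma$. The on-site energies of the four states are
$$0,\qquad s(1-2\xi),\qquad\theta+sL\xi,\qquad\gamma .$$
Between sites $\ell$ and $\ell+1$ we add the hopping term
$$g_\ell\big(|12\rangle\langle20|+|20\rangle\langle12|\big),\qquad g_\ell=s\sqrt{\xi(1-\xi)(\ell+1)(L-\ell)}\le\gamma/2 .$$
There is no hopping between segments.

Assign each on-site term to the bond on its right. The on-site energies lie in $[0,1-\gamma]$. Each bond term therefore has its spectrum in $[-\gamma/2,1-\gamma/2]$, as required.

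The sum of the hopping terms is bounded below by $-\gamma$ times the number of heads. A head costs more than $\gamma$ whenever hopping is present. Hence the empty state is the unique ground state, with energy zero.

ii) *Their spectra.* The states $|\ell\rangle=|1^\ell\,2\,0^{L-\ell}\rangle$, for $0\le\ell\le L$, span an invariant subspace. There the Hamiltonian has diagonal entries $\theta+s[L\xi+\ell(1-2\xi)]$ and off-diagonal entries $g_\ell$.

This is also the matrix of $\theta+s\sum_{i=1}^L|v\rangle\langle v|_i$ on the symmetric states of $L$ auxiliary qubits, where $|v\rangle=\sqrt\xi\,|0\rangle+\sqrt{1-\xi}\,|1\rangle$. The spectral measure of the state with $\ell=0$ is consequently binomial:
$$\nu_{\theta,L,\xi}=\sum_{\ell=0}^L\binom L\ell\xi^\ell(1-\xi)^{L-\ell}\,\delta_{\theta+s\ell}.$$

iii) *Isolating one frequency.* Any $x>0$ can be written as $\theta+sL$ with allowed $\theta$ and $L\le x/s$. Take $\xi=\gamma^2/(L+1)^2$, which is also allowed for all shorter segments. Binomial inversion gives
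$$\delta_x=\xi^{-L}\sum_{L'=0}^L\binom L{L'}(\xi-1)^{L-L'}\,\nu_{\theta,L',\xi}.$$
Weight the modulus of each coefficient by the length $L'+1$ of its segment. The sum is at most
$$(L+1)(2/\xi)^L=(L+1)^{2L+1}(2/\gamma^2)^L\le W(x)$$
for a suitable $C_\delta$.

Applying this to each atom, we obtain $\sigma=\sum_Be_B\nu_B$, a finite sum over segments with rational coefficients. These satisfy
$$\sum_Be_B=0,\qquad Z:=\sum_B|e_B|(L_B+1)\le\sum_i|\sigma_i|W(x_i).$$

iv) *The two chains.* Choose a positive integer $D$ such that all $De_B$ are integers. Join $D|e_B|$ copies of each segment, so that $N=DZ$. In the chain $\pm$, keep active the segments with $\pm e_B>0$. In the other segments, remove the hopping and give all three excited states the energy $\gamma$.

Let $A_j=|2\rangle\langle0|+|0\rangle\langle2|$ on the first site of each active segment, and $A_j=|3\rangle\langle0|+|0\rangle\langle3|$ elsewhere. Interchanging the labels $2$ and $3$ on those first sites makes $A_j$ the same matrix on every site of both chains.

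The vectors $A_j|\psi_0\rangle$ generate mutually orthogonal invariant subspaces, so the phases $e^{iqj}$ drop out. The first site of an active segment contributes $\nu_B/N$, and every other site contributes $\delta_\gamma/N$. Thus $M_0=1$ and
$$\mu_+-\mu_-=\frac DN\sum_Be_B(\nu_B-\delta_\gamma)=\frac\sigma Z .$$
The length is made arbitrarily large by increasing $D$. ∎

### 4.2 Polynomials cannot resolve a Lorentzian

Set
$$f(x)=\frac\eta{|x-z|^2},\qquad\alpha=(2+\delta)\big(1+\ln(1+k)\big),\qquad R^2=\frac{4k}\alpha .$$
Let $\epsilon$ be the minimum of $\max_{0\le x\le R^2}|f-P|/W$ over real polynomials $P$ of degree below $2k$.

**Lemma 4.** *For $\omega\ge0$, $\rho\le k^{2/5}$ and large $k$,*
$$\epsilon\ge\frac1{9\eta\,W(\omega+1)}\exp\big[-(4+o(1))\sqrt{\alpha k}\;\kappa_2\big].$$

*Proof.* Take the optimal $P$ and form
$$F(u)=\eta-(u^2-z)(u^2-\bar z)P(u^2).$$
This polynomial has degree at most $4k+2$, and $F(\kappa)=\eta$. Put $r^2=\omega+1$. For large $k$ we have $r^2<R^2\le k$, and $0\le(\ln W)'\le\alpha$ on $[0,k]$. Hence
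$$|F(u)|\le\epsilon\,W(r^2)\,|u^2-z|^2\,e^{\alpha(u^2-r^2)_+}\qquad(-R\le u\le R).\tag{8}$$
We majorize the last two factors by analytic functions and apply the maximum principle.

*The exponential factor.* Let $\varphi_r(u)=u\sqrt{1-r^2/u^2}$, which is analytic off $[-r,r]$, and put
$$Y(u)=u\,[\varphi_r(u)-\varphi_R(u)].$$
The function $Y$ is analytic off $[-R,R]$, including at infinity. On that interval, $\mathrm{Re}\,Y=0$ for $|u|\le r$, and $\mathrm{Re}\,Y=|u|\sqrt{u^2-r^2}\ge u^2-r^2$ otherwise.

In the upper half-plane $\varphi_r(u)=i\sqrt{r^2-u^2}$, with the principal root. Therefore
$$\mathrm{Re}\,Y(\kappa)=\mathrm{Im}\big(\kappa\sqrt{R^2-z}\big)-\mathrm{Im}\big(\kappa\sqrt{r^2-z}\big)\le\kappa_2\big(\sqrt{R^2+\rho}+\rho\big).\tag{9}$$
Here we used that both roots have negative imaginary part. We also used $\mathrm{Re}\sqrt{r^2-z}\ge1$, which implies $|\mathrm{Im}\sqrt{r^2-z}|\le\eta/2=\kappa_1\kappa_2$.

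*The quadratic factor.* Write $u=\frac R2(\zeta+\zeta^{-1})$ with $|\zeta|\le1$, and let $\zeta_0=e^{-\chi+i\vartheta}$ correspond to $u=\kappa$. The polynomial
$$\Omega(\zeta)=\frac{R^2}{4|\zeta_0|^2}\,(1-\bar\zeta_0^2\zeta^2)(1-\zeta_0^2\zeta^2)$$
has no zero in the closed disc. On the unit circle, $|\Omega|=|u^2-z|$.

From $\kappa_1=R\cosh\chi\cos\vartheta$ and $\kappa_2=R\sinh\chi\,|\sin\vartheta|$ we get
$$\chi\le\sinh\chi\le\frac{\kappa_2}{\sqrt{R^2-\rho}}.\tag{10}$$
Since $\omega\ge0$, we have $|\kappa|\le\sqrt2\,\kappa_1$. Together with $\rho=o(R)$ this gives, for large $k$,
$$|\Omega(\zeta_0)|=R\sinh\chi\,(1+|\zeta_0|^2)\,|1-\zeta_0^2|\,|\kappa|\le3\eta .$$

*The maximum principle.* The function
$$\zeta^{4k+2}\,F(u)\,e^{-\alpha Y(u)}\,\Omega(\zeta)^{-2}$$
is analytic in the disc and continuous up to the circle. By (8), its modulus there is at most $\epsilon W(r^2)$. Evaluating it at $\zeta_0$,
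$$\epsilon\,W(r^2)\ge\frac1{9\eta}\exp\big[-(4k+2)\chi-\alpha\,\mathrm{Re}\,Y(\kappa)\big].$$
By (9) and (10), the sum $(4k+2)\chi+\alpha\,\mathrm{Re}\,Y(\kappa)$ is at most
$$(1+o(1))\Big(\frac{4k}R+\alpha R\Big)\kappa_2=(4+o(1))\sqrt{\alpha k}\,\kappa_2 .\qquad∎$$

### 4.3 Proof of Theorem 1(b)

We use Chebyshev's alternation theorem with a positive continuous weight [20]. It provides points $x_0<\dots<x_{2k}$ in $[0,R^2]$ at which the optimal error $f-P$ equals $\pm\epsilon W$, with alternating signs.

The numbers $\sigma_i=\prod_{j\ne i}(x_i-x_j)^{-1}$ also alternate in sign. The measure $\sigma=\sum_i\sigma_i\delta_{x_i}$ annihilates every polynomial of degree below $2k$. Hence
$$\Big|\int f\,d\sigma\Big|=\epsilon\sum_i|\sigma_i|W(x_i).$$

Move the $x_i$ to nearby positive rationals and recompute the $\sigma_i$. The annihilation property remains exact. By continuity, the left side stays above half the right side.

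Lemma 3 now gives two chains with the same first $2k$ moments and
$$|S_\eta^+(\omega)-S_\eta^-(\omega)|=\frac1{\pi Z}\Big|\int f\,d\sigma\Big|\ge\frac\epsilon{2\pi}.$$
Finally, $\ln W(\omega+1)\le2(1+\delta)\rho\ln(1+\rho)+C$. For large $k$ we also have $(4+o(1))\sqrt{\alpha k}\le4(1+\delta)\sqrt{2k\ln k}$. Inserting both bounds in Lemma 4 proves the claim. ∎

## 5 Applications

### 5.1 Frequency resolution

Let $\omega$ lie in a fixed compact subinterval of $(0,\infty)$, and let $\eta\to0$. The first term of $\Phi_k$ is bounded. The second equals $(1+o(1))\,\eta/\eta_k$, where, restoring units,
$$\eta_k(\omega)=\sqrt{\frac{J\omega}{8k\ln k}} .$$

Measure the error in units of $1/\pi\eta$, the height of a broadened peak of unit weight. By Theorem 1, the worst-case error tends to zero when $\eta/\eta_k\to\infty$. It stays above a positive constant when $\eta/\eta_k$ is bounded. A sufficiently small fixed tolerance therefore requires
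$$k=\Theta\Big(\frac{J\omega}{\eta^2\ln(J/\eta)}\Big)$$
steps, and this many suffice at every length.

At $\omega=0$, with $M_0$ bounded, the resolution improves to order $J/(k\ln k)$. This dependence on $\omega$ is consistent with the faster convergence seen at low energies [3,6].

### 5.2 The whole spectrum: proof of Theorem 2

Write $\Gamma_k(\eta)=(36\eta^2k\ln^2k)^{1/3}$. Since $\kappa_2\ge\eta/(2\sqrt\rho)$,
$$\Phi_k(z)\ge2\rho\ln(1+\rho)+2\eta\sqrt{2k\ln k/\rho}\,.$$

Fix a small $\gamma>0$. For $\rho\le k^{1/3-\gamma}$, the second term is much larger than $\Gamma_k$. For larger $\rho$, use $\ln(1+\rho)\ge(\frac13-\gamma)\ln k$ and the inequality
$$X\rho+X'\rho^{-1/2}\ge3(XX'^2/4)^{1/3}\qquad(X,X'>0).$$
These give $\Phi_k\ge(1-3\gamma)^{1/3}\Gamma_k$.

The prefactor $\rho^{-2}=(\omega^2+\eta^2)^{-1}$ belongs to every $L^p$. Theorem 1(a), together with (2) and (7) for $\rho>k^{2/5}$, proves the upper bound on letting $\gamma,\delta\to0$.

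For the lower bound, put $\eta'=(1+\delta)\eta$ and apply Theorem 1(b) at
$$z=\omega_*+i\eta',\qquad\omega_*=\Big(\frac{9\eta'^2k}{2\ln k}\Big)^{1/3}.$$
At this point $\Phi_k(z)=(1+o(1))\Gamma_k(\eta')$.

The function $S^+_{\eta'}-S^-_{\eta'}$ is the convolution of $S^+_\eta-S^-_\eta$ with a Lorentzian of width $\delta\eta$. Hölder's inequality therefore gives
$$\|S_\eta^+-S_\eta^-\|_p\ge c'\exp\big[-(1+\delta)(1+o(1))\Gamma_k(\eta')\big],$$
with $c'>0$ independent of $k$. Every rule errs by at least half this amount on one of the chains. Letting $\delta\to0$ finishes the proof. ∎

In particular, no geometric bound $\mathcal E_k\le C(\eta)\,b(\eta)^{-k}$ with $b(\eta)>1$ holds over this class. The construction does not decide the question of Ref. [12] for the Hubbard model alone.

### 5.3 Truncated bases

In DMRG the target states are represented only approximately. Let $\Pi$ project onto the retained space. The computed Green's function is
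$$G_\Pi(z)=\langle\Pi f_0|(z-\Pi K\Pi)^{-1}|\Pi f_0\rangle .$$
Let $w=\sum_{n<k}\|(1-\Pi)\hat f_n\|^2$ be the total discarded weight of the normalized Lanczos vectors. If the recursion terminates earlier, the sum stops there.

**Proposition 3.** *For every orthogonal projector $\Pi$,*
$$|G(z)-G_\Pi(z)|\le\frac{4\lambda_k(z)}\eta+\frac{16M_0(\rho+N)^2}{\eta^3}\,w .$$

The first term is bounded by (6), independently of $N$. The second is linear in the discarded weight. The proof uses the stationarity behind variational correction vectors [21].

*Proof.* Let $Q$ attain $\lambda_k(z)$ and put $y=(z-K)^{-1}(1-Q(K))f_0$. This vector lies in the span of the targeted Lanczos vectors. Since $\lambda_k\le M_0$, we have $\|y\|\le2\sqrt{M_0}/\eta$. By Cauchy–Schwarz, $\|(1-\Pi)y\|\le\sqrt w\,\|y\|$.

Put $v=\Pi y$ and $r=f_0-(z-K)v$. As $\|K\|\le N$,
$$\|r\|\le\sqrt{\lambda_k}+\frac{2(\rho+N)\sqrt{M_0w}}\eta .$$
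Define $v'$ and $r'$ in the same way at $\bar z$, using the conjugate polynomial. The same bound holds for $\|r'\|$. Direct expansion gives
$$G=\langle v'|f_0\rangle+\langle f_0|v\rangle-\langle v'|(z-K)|v\rangle+\langle r'|(z-K)^{-1}|r\rangle .$$
The corresponding identity for $G_\Pi$ has the same first three terms, with residuals $\Pi r$ and $\Pi r'$. Thus $|G-G_\Pi|\le2\|r\|\|r'\|/\eta$, which proves the claim. ∎

## 6 Other extensions

### 6.1 Fermions

Suppose that the $h_j$ are even, the $A_j$ are odd, and $|\psi_0\rangle$ is a ground state in the full Fock space. In Lemma 1, replace (1) by
$$\int e^{\beta x}d\mu=\langle B^\dagger B\rangle\le\|\{B^\dagger,B\}\| .$$
Odd operators on disjoint arcs anticommute, so the same counting bounds this by $3F^2$. Since $x\le e^x$, Lemma 1 holds with $30$ in place of $18$. That constant does not affect the rates. All the upper bounds therefore apply to single-particle spectra of Hubbard chains.

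### 6.2 Higher dimensions

Let the bonds form a graph of maximum degree $d$. A set of $\ell$ sites meets at most $d\ell$ bonds. In Lemma 1 there are then at most $d^nn!$ sequences of length $n$, each covering at most $n+1$ sites.

Take the weight $y=4d^2$ and $\tau=1/(8d^3)$, so that $F\le2y$. The double commutators are bounded by $(2d)^{-\mathrm{dist}(i,j)}F^2$, and summing gives $\int xe^{2\tau x}d\mu\le8y^2$.

Now use (5) with $m=1$, $\alpha=\tau$ and $\gamma=\frac12$. Both $I_1$ and $I_2$ are $O(\rho^{-2})$. For large $k$ and $\rho\le k^{2/5}$ we obtain
$$|G(z)-\tilde G(z)|\le\frac{C_d}{\eta\rho^2}\exp\big[-c_d\sqrt k\;\mathrm{Im}\sqrt z\,\big],$$
with positive constants depending only on $d$.

For $d\ge2$ this class contains the chains of Sect. 4. The resulting resolution, of order $\sqrt{J\omega/k}$, is thus optimal up to a factor $\sqrt{\ln k}$. We have not closed that gap for $d>2$.

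## 7 Conclusions

We have determined what $k$ Lanczos steps can guarantee about the zero-temperature spectrum of an arbitrarily long chain. The resolution at frequency $\omega$ is of order $\sqrt{J\omega/(k\ln k)}$, and the error exponents in Theorems 1 and 2 have the best possible leading constants. The plain continued fraction already attains them. Terminators, maximum entropy and other treatments of the same moments cannot improve the worst case.

The lower bounds use inhomogeneous chains that depend on $k$ and $z$, so a particular model may converge faster. The estimates assume the exact ground state and exact arithmetic. They count recursion steps, and do not determine how many DMRG states are needed to represent the Lanczos vectors. To guarantee a finer resolution with the same number of steps, one must supply information beyond the moments, as the correction vector method does [6,21].
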